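\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
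\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\Stk}{\mathbf{Stk}^{\mathrm{red}}}
\newcommand{\qc}{{\mathrm{qc}}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Krdim}{Kr\,dim}
\DeclareMathOperator{\bldim}{bl\,dim}
\DeclareMathOperator{\covdim}{cov\,dim}
\DeclareMathOperator{\rdim}{red\,dim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Krull dimension and the negative $K$-theory of stacks}
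\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic $K$-theory, Negative $K$-theory, Algebraic stacks, Good moduli spaces}
\subjclass[2020]{Primary 19D35; Secondary 14D23}

\begin{abstract}
Let $\sX$ be a Noetherian algebraic stack whose topological space has Krull
dimension $d$. We prove that $K_i(\sX)=0$ for $i<-d$ and that $\sX$ is
$K_{-d}$-regular if the stabilizers of $\sX$ are linearly reductive. When the
diagonal is affine, this is only required at closed points and at points of
positive characteristic. For stacks with a good moduli space, $d$ can be
replaced by the dimension of that space. We also show that the bound by the
Krull dimension fails for general stacks in characteristic zero, even for
homotopy $K$-theory: there is a stack with two points and $KH_{-2}\neq 0$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

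Weibel \cite{W80} asked whether the $K$-groups of a $d$-dimensional Noetherian
scheme vanish below degree $-d$, and whether $K_{-d}$ is invariant under
polynomial extensions. Kerz and Strunk \cite{KS} proved the vanishing for
homotopy $K$-theory $KH$. Kerz, Strunk and Tamme \cite{KST} then answered both
questions for $K$-theory itself.

Hoyois and Krishna \cite{HK} took up the question for algebraic stacks. Their
class $\mathbf{Stk}'$ consists of the stacks with separated diagonal and finite
linearly reductive stabilizers, and of the stacks with affine diagonal and
{\sl nice} stabilizers, that is, extensions of finite linearly reductive groups
by groups of multiplicative type. They compared three dimensions of a
Noetherian stack,
\[
\Krdim(\sX)\le\bldim(\sX)\le\covdim(\sX):
\]
the Krull dimension of the space $|\sX|$, the blow-up dimension, and the least
dimension of an fppf cover by a scheme. For Noetherian $\sX\in\mathbf{Stk}'$
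with the resolution property or with finite inertia, they proved that
$KH_i(\sX)=0$ for $i<-\bldim(\sX)$. They deduced the same for $K_i(\sX)[1/n]$
when $n$ is nilpotent and for $K_i(\sX,\Z/n)$ when $n$ is invertible. Bachmann,
Khan, Ravi and Sosnilo \cite{BKRS} later proved both parts of Weibel's
conjecture integrally for stacks with affine diagonal and nice stabilizers,
with the bound $\covdim(\sX)$.

Both proofs kill negative $K$-classes by blowing up the stack. They therefore
need a dimension that does not grow under blow-ups, and stabilizers whose
subgroups are all linearly reductive. The second requirement excludes groups
such as $\SL_2$.

The most direct extension of Weibel's conjecture uses the Krull dimension. In
this paper we prove it, integrally, for a class that contains all Noetherian
stacks in $\mathbf{Stk}'$ and allows arbitrary linearly reductive stabilizers.
We then show that it is false for general stacks in characteristic zero, even
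for $KH$.

\subsection{Vanishing below the Krull dimension}

Call a point of a stack {\sl reductive} if its stabilizer is an affine linearly
reductive group scheme. Let $\Stk$ be the class of Noetherian stacks of one of
the following two types:
\begin{enumerate}
\item[(a)] every point is reductive;
\item[(b)] the diagonal is affine, and all closed points and all points of
positive characteristic are reductive.
\end{enumerate}
A stack of type (b) can have unipotent stabilizers at non-closed points. The
{\sl reductive dimension} $\rdim(\sX)$ is the supremum of the lengths $n$ of
chains of specializations $x_0\rightsquigarrow\dots\rightsquigarrow x_n$ of
distinct reductive points. Clearly $\rdim(\sX)\le\Krdim(\sX)$.

\begin{thm}[See Theorems \ref{thm:vanishing} and \ref{thm:gms}]\label{thm:main-1}
Let $\sX$ be a Noetherian stack and let $d\ge0$. Assume one of the following.
\begin{itemize}
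\item $\sX\in\Stk$ and $\Krdim(\sX)\le d$, or merely $\rdim(\sX)\le d$.
\item There is a good moduli space $\sX\to X$, of finite type and with affine
diagonal, such that $\dim(X)\le d$.
\end{itemize}
Then $\sX$ is perfect and the following hold.
\begin{enumerate}
\item $K_i(\sX)=0$ for $i<-d$.
\item $K_i(\sX)\to K_i(\sX\times\A^r)$ is bijective for $i\le -d$ and $r\ge0$.
\item $K_i(\sX)\to KH_i(\sX)$ is bijective for $i\le-d$.
\end{enumerate}
In particular, $KH_i(\sX)$, $K_i(\sX)[1/n]$ and $K_i(\sX,\Z/n)$ vanish for
$i<-d$ and all $n\ge1$.
\end{thm}

This contains \cite[Theorem 1.1]{HK}, and it needs neither the resolution
property nor finite inertia. The inequalities $\rdim\le\Krdim\le\bldim$ can
both be strict in $\Stk$ (Example~\ref{ex:nilcone}). The existence of a stack
with $\Krdim\ne\bldim$ was left open in \cite[Example 7.9]{HK}. If one drops
from (b) either the condition on the diagonal or the condition on closed
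points, then no function of the Krull dimension bounds the negative $K$-groups
(Example~\ref{ex:mirabolic}).

The proof never blows up $\sX$. Near a reductive point, $\sX$ has a good moduli
space \'etale locally \cite{AHR,AHHR}, and we blow up that space instead. The
local results are then glued along Nisnevich squares, chosen so that every
stack that occurs has reductive closed points.

\subsection{Failure of the bound for homotopy $K$-theory}

The classes in Example~\ref{ex:mirabolic} come from nilpotent thickenings and
vanish in $KH$. One might still expect $KH_i(\sX)=0$ for $i<-\Krdim(\sX)$ for
all perfect stacks with affine stabilizers in characteristic zero. This is
false.

\begin{thm}[See Theorem \ref{thm:counter}]\label{thm:main-2}
There is a normal stack $\sX$ of finite type over $\CC$, with separated
diagonal and exactly two points, whose stabilizers are $\GG_a$ and $\GG_a^3$,
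with the following property. For every $d\ge1$, the stack $\sX^d$ is perfect,
has Krull dimension $d$ and blow-up dimension $2d$, and $\Z$ is a direct
summand of both $K_{-2d}(\sX^d)$ and $KH_{-2d}(\sX^d)$.
\end{thm}

The model for $\sX$ is the union of the regular and subregular nilpotent orbits
of a simple Lie algebra, modulo the adjoint group. This stack has two points,
and by the theorem of Brieskorn and Slodowy \cite{Slodowy} it has a rational
double point. We replace the rational double point by a cusp singularity, which
has non-zero $K_{-2}$ by Weibel's computation \cite{W01}. In place of the group
action, we integrate a Poisson structure to a formal groupoid and algebraize it
by the method of Artin \cite{Artin}.

\section{Preliminaries on algebraic stacks}\label{sec:stacks}

All stacks are algebraic, quasi-compact and quasi-separated. \'Etale morphisms
need not be representable. We write $\sG_x$ for the residual gerbe at a point
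$x$, and $K(\sX)$ for the non-connective $K$-theory spectrum of the
$\infty$-category $\Perf(\sX)$ of perfect complexes. A spectrum is
$n$-connective if its homotopy groups vanish in degrees $<n$.

As in \cite[Definition 3.3]{HK}, a stack $\sX$ is {\sl perfect} if $D_\qc(\sX)$
is compactly generated and $\sO_\sX$ is compact. We call a Noetherian stack
{\sl strongly perfect} if moreover every closed subset is the support of a
perfect complex. Open substacks of strongly perfect stacks are strongly
perfect. On such stacks, the functors $K(-\times\A^r)$ satisfy localization,
excision for Nisnevich squares, and continuity for limits with affine
transition maps \cite[Proposition 3.8 and Theorem 4.5]{HK}.

\subsection{Reductive points}

\begin{lem}\label{lem:etale}
Let $f:\sY\to\sX$ be an \'etale morphism of Noetherian stacks.
\begin{enumerate}
\item A point $y$ of characteristic zero is reductive if and only if $f(y)$ is.
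\item If $\sX\in\Stk$, then $f$ sends reductive points to reductive points, and
$\rdim(\sY)\le\rdim(\sX)$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps induced on stabilizers have finite \'etale kernel and open image. This
gives (1) and the first part of (2). It remains to check that a specialization
$y'\rightsquigarrow y$ with $f(y')=f(y)=x$ is trivial. Let $U\to\sX$ be a smooth
cover by a Noetherian scheme, and let $V\to\sY\times_\sX U$ be an \'etale cover
by a scheme. Let $u$ be a generic point of the preimage of $\overline{\{x\}}$
in $U$. It lies over $x$, so we can choose $v\in V$ over $y$ and $u$. By
flatness, $y'$ lifts to a generization $v'$ of $v$. The image of $v'$ in $U$ is
$u$, by the choice of $u$. Hence $v'=v$, as $V\to U$ is \'etale.
\end{proof}

\subsection{Linearly fundamental stacks}

Following \cite{AHR}, a stack is {\sl fundamental} if it has the form
$[\Spec(A)/\GL_n]$, and {\sl linearly fundamental} if in addition the functor
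of global sections is exact on quasi-coherent sheaves. A stack that is affine
over a linearly fundamental stack is linearly fundamental.

Let $\sW$ be Noetherian and linearly fundamental, let $R=\Gamma(\sW,\sO)$, and
let $\pi:\sW\to\Spec(R)$ be its good moduli space. We use the following known
facts.
\begin{enumerate}
\item[(F1)] $R$ is Noetherian. Coherent sheaves on $\sW$ have no higher
cohomology, and their global sections are finite over $R$
\cite[Theorem 4.16]{Alper}.
\item[(F2)] $\pi$ is closed and surjective. The fiber over a prime $\fp$ has a
unique closed point $w_\fp$. This point is reductive, and its stabilizer has
larger dimension than that of any other point of the fiber
\cite[Theorem 4.16, Propositions 9.1 and 12.14]{Alper}.
\item[(F3)] All points of $\sW$ of positive characteristic are reductive
\cite[Theorem 2.1]{HR1}.
\item[(F4)] $\sW$ is strongly perfect and vector bundles generate $D_\qc(\sW)$
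\cite[Proposition 8.4]{HR2}, \cite[Theorem 3.15]{HK}.
\end{enumerate}
For a stack $\sC$ over $\sW$, we write $\sC_\fp$ and $\sC[1/g]$ for its base
changes to $R_\fp$ and $R[1/g]$. By (F2), every point of $\sW_\fp$ specializes
to $w_\fp$. In particular $w_{\fp'}\rightsquigarrow w_\fp$ whenever
$\fp'\subset\fp$, so that
\begin{equation}\label{eqn:dim}
\dim(R)\le\rdim(\sW).
\end{equation}

\begin{thm}[Alper--Hall--Halpern-Leistner--Rydh]\label{thm:AHHR}
Let $x$ be a reductive point of a stack $\sX$ with affine stabilizers, and let
$\sX_0$ be an open neighborhood of $x$. There is an \'etale morphism
$f:\sW\to\sX$ with image in $\sX_0$ such that $\sW$ is fundamental and $f$ is an
isomorphism over $\sG_x$. If $\sX$ has affine diagonal, $f$ can be chosen
affine. If $x$ has positive characteristic, $\sW$ can be chosen linearly
fundamental.
\end{thm}

\begin{proof}
Combine \cite[Theorems 1.4, 1.5 and 1.6]{AHHR}.
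\end{proof}

Let $\sX\in\Stk$, with its type fixed. A {\sl chart} at $x\in\sX$ is an \'etale
morphism $f:\sW\to\sX$ such that $\sW$ is linearly fundamental, $f$ is an
isomorphism over $\sG_x$, and the point over $x$ is $w_\fp$ for some prime
$\fp$ of $R=\Gamma(\sW,\sO)$. In type (b) we also require $f$ to be affine. If
$g\in R\setminus\fp$, then $\sW[1/g]$ is again a chart at $x$.

\begin{lem}\label{lem:chart}
A stack $\sX\in\Stk$ has a chart at every reductive point $x$.
\end{lem}

\begin{proof}
Choose $\sX_0\ni x$ such that the stabilizers have constant dimension on
$\sX_0\cap\overline{\{x\}}$, and apply Theorem~\ref{thm:AHHR}.

We first make $\sW$ linearly fundamental. A fundamental stack is linearly
fundamental if its closed points are reductive \cite[\S2.2 and \S6]{AHR}.
Closed points of characteristic zero are reductive by Matsushima's theorem, so
only points of positive characteristic matter. In type (b) we take $f$ affine.
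The stabilizers of $\sW$ are then open subgroups of those of $\sX$, and we are
done. In type (a) we may assume that $x$ has characteristic zero, by the last
part of Theorem~\ref{thm:AHHR}. The kernels of the maps on stabilizers are
finite \'etale, of order at most some integer $N$. After inverting $N!$, all
stabilizers of $\sW$ are linearly reductive.

Finally, the stabilizers have constant dimension on the closure of the point
over $x$. By (F2), this point is closed in its fiber.
\end{proof}

\begin{lem}\label{lem:affine}
Let $\sV\to\sU$ be an affine morphism of Noetherian stacks. If $\sU$ is of type
{\rm(b)}, so is $\sV$.
\end{lem}

\begin{proof}
In positive characteristic, subgroups of linearly reductive groups are linearly
reductive by Nagata's theorem \cite[Theorem 1.2]{HR1}. Let $v\in\sV$ be a closed
point of characteristic zero. Let $\sW\to\sU$ be a chart at a closed point to
which the image of $v$ specializes. The stack $\sW\times_\sU\sV$ is linearly
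fundamental, and the preimage of $v$ in it is closed and non-empty. This
preimage contains a closed point, which is reductive by (F2). So $v$ is
reductive by Lemma~\ref{lem:etale}.
\end{proof}

\subsection{Nisnevich squares}

The next result builds a stack in $\Stk$ from charts, one at a time. For nice
stabilizers, such decompositions appear in \cite{HK,KR,BKRS}. The new case is
type (b), where the generic points of a closed substack may have no chart.

\begin{prop}\label{prop:square}
Let $\sX\in\Stk$ and let $\sU\subsetneq\sX$ be an open substack with reduced
complement $\sZ$. There is a chart $f:\sW\to\sX$ at a point of $\sZ$ such that
$\sW\times_\sX\sZ\to\sZ$ is an open immersion.

For any such chart, $\sU$ and $\sW$ form a Nisnevich square over the open
substack $\sU'=\sU\cup f(\sW)\supsetneq\sU$. If the closed points of $\sU$ are
reductive, so are those of $\sU'$.
\end{prop}

\begin{proof}
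The stack $\sZ$ has a closed point, hence a reductive point. Chains of
generizations of a point have bounded length, since they lift to a Noetherian
local ring. So there is a reductive point $x\in\sZ$ that is not a
specialization of another reductive point of $\sZ$. Let $f:\sW\to\sX$ be a
chart at $x$, with prime $\fp$, and put $\sT=\sW\times_\sX\sZ$.

In type (a), $x$ is a generic point of $\sZ$, and $\sG_x$ is the limit of its
open neighborhoods in $\sZ$. Hence $\sT\to\sZ$ is an isomorphism over such a
neighborhood $\sZ_0$. Let $\sC=f^{-1}(\sZ\setminus\sZ_0)$. It is closed in $\sW$
and does not contain $w_\fp$, so $\sC_\fp$ is empty.

In type (b), $\sT\to\sZ$ is affine and \'etale. Let
$\sC\subset\sT\times_\sZ\sT$ be the open and closed complement of the diagonal.
It is affine over $\sW$ through the first projection, so $\sC_\fp$ is linearly
fundamental. Suppose that $\sC_\fp$ is not empty. It then has a reductive point
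by (F2). The image $y\in\sZ$ of this point is reductive by
Lemma~\ref{lem:etale}. It specializes to $x$, because every point of $\sW_\fp$
specializes to $w_\fp$. Hence $y=x$. But $f$ is an isomorphism over $\sG_x$, so
$\sC$ has no point over $x$. Thus $\sC_\fp$ is empty in this case too.

By quasi-compactness, $\sC[1/g]$ is empty for some $g\notin\fp$. The chart
$\sW[1/g]$ has the required property, since an \'etale monomorphism is an open
immersion. The assertion about the Nisnevich square is a restatement of this
property. Finally, let $u$ be a closed point of $\sU'$. Either $u$ is a closed
point of $\sU$, or $f^{-1}(u)$ is closed and non-empty. In the second case $u$
is reductive by (F2) and Lemma~\ref{lem:etale}.
\end{proof}

The following gluing argument is standard (compare \cite[\S6]{HR2}).

\begin{lem}\label{lem:glue}
Let an open substack $j:\sU\to\sX$ and an \'etale morphism $\sW\to\sX$ form a
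Nisnevich square of Noetherian stacks. If $\sU$ and $\sW$ are strongly perfect,
so is $\sX$.
\end{lem}

\begin{proof}
By descent, the derived $\infty$-category of $\sX$ is the fiber product of those
of $\sU$ and $\sW$ over that of $\sU\times_\sX\sW$. Hence $\sO_\sX$ is compact.
Let $\sT\subset\sX$ be closed. We have two families of perfect complexes on
$\sX$ supported on $\sT$. First, a perfect complex on $\sW$ supported over
$\sT\setminus\sU$ can be glued to the zero complex on $\sU$. Second, if $\sP$ is
a perfect complex on $\sU$ supported on $\sT\cap\sU$, then the pullback of
$\sP\oplus\sP[1]$ extends to a perfect complex on $\sW$ supported over $\sT$
\cite[Theorem 2.1]{Neeman}, and the two can be glued. A sum of one complex from
each family has support exactly $\sT$.

Now take $\sT=\sX$, and let $N$ be right orthogonal to both families. The first
family generates the complexes supported on $\sX\setminus\sU$, so
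$N\simeq j_*j^*N$. The second family then gives $j^*N=0$.
\end{proof}

\begin{cor}\label{cor:perfect}
Every stack in $\Stk$ is strongly perfect.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:square}, (F4) and Lemma~\ref{lem:glue}, a maximal
strongly perfect open substack is the whole stack.
\end{proof}

\section{$K$-theory of linearly fundamental stacks}\label{sec:local}

To treat vanishing and regularity together, we let $F$ denote one of the
localizing invariants
\[
\sC\mapsto K(\sC),\qquad
\sC\mapsto\fib\bigl(K(\sC)\to K(\sC\otimes\Z[t_1,\dots,t_r])\bigr).
\]
We apply $F$ to rings and stacks through their perfect complexes. For a perfect
stack $\sX$, the second invariant is the fiber of the split injection
$K(\sX)\to K(\sX\times\A^r)$. So parts (1) and (2) of Theorem~\ref{thm:main-1}
say that $F(\sX)$ is $(-d)$-connective.

We shall study a linearly fundamental stack through the endomorphism rings of
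its vector bundles. These are not commutative, and we need the following
classical facts about associative rings.
\begin{enumerate}
\item[(K1)] Let $\Lambda\to\Lambda'$ be a map of connective dg rings that is
surjective on $\pi_0$ with nilpotent kernel. Then the fiber of
$F(\Lambda)\to F(\Lambda')$ is connective.
\item[(K2)] Let $\Lambda\to\Lambda'$ be a map of rings that sends an ideal $I$
isomorphically onto an ideal. Then the total fiber of the square formed by $F$
of $\Lambda$, $\Lambda'$, $\Lambda/I$ and $\Lambda'/I$ is connective.
\item[(K3)] If the quotient of $\Lambda$ by a filtered union of nilpotent
ideals is semisimple, then $F(\Lambda)$ is connective.
\end{enumerate}
Indeed, for $K$-theory the fibers in (K1) and (K2) are $1$-connective; see
\cite[Chapters II and III]{Kbook}, \cite[Theorem 9.53]{BGT} and \cite[\S2]{LT}.
Fact (K3) follows from (K1), continuity, and the regularity of semisimple
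rings.

\subsection{Algebras over valuation rings}

For commutative valuation rings, the next lemma is known \cite{KM}.

\begin{lem}\label{lem:division}
Let $O$ be the unit ball of a division ring $D$ with a non-archimedean absolute
value. Then $F(O)$ is connective.
\end{lem}

\begin{proof}
Let $C=O[t_1,\dots,t_r,s_1^{\pm1},\dots,s_m^{\pm1}]$. By Bass's description of
the negative $K$-groups, it suffices to show, for all $r$ and $m$, that every
finitely generated projective $C$-module $P$ has a finite resolution by finite
free modules.

Let $B=O[t_0,\dots,t_r,s_1,\dots,s_m]$, graded by degree, and let
$h=t_0s_1\cdots s_m$. Then $C=B[1/h]_0$. Call a finitely generated graded
$B$-module {\sl admissible} if its graded pieces are free over $O$. Embed $P$ in
$C^N$, and let $M\subset B[1/h]^N$ be the $B$-submodule spanned by a finite set
of generators of $P$. Then $P=M[1/h]_0$. Finitely generated $O$-submodules of a
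$D$-vector space are free, so $M$ is admissible.

Write a bar for reduction modulo the maximal ideal of $O$. Let $M'$ be the
kernel of a surjection $L\to M$ from a finite graded free module. This
surjection splits over $O$ in each degree. So the graded pieces of $M'$ are
finite free, and $\overline{M'}=\ker(\overline L\to\overline M)$ is finitely
generated over the Noetherian ring $\overline B$. By Nakayama's lemma in each
degree, $M'$ is finitely generated, hence admissible. We repeat this step. By
Hilbert's syzygy theorem, we reach an admissible module with graded free
reduction. Lifting a basis, we obtain a surjection whose kernel has zero
reduction and is therefore zero. Thus $M$ has a finite graded free resolution,
and we apply the exact functor $(-)[1/h]_0$.
\end{proof}

\begin{lem}\label{lem:valuation}
Let $V$ be a valuation ring of finite rank and let $\Lambda$ be a $V$-algebra
that is finite as a module. Then $F(\Lambda)$ is $(-1)$-connective.
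\end{lem}

\begin{proof}
Call a ring map {\sl harmless} if the fiber of the induced map on $F$ is
$(-1)$-connective. The conclusion holds for the source of a harmless map if and
only if it holds for the target. Quotients by nilpotent ideals are harmless. So
is a map as in (K2), provided that $F(\Lambda/I)$ is $(-1)$-connective and
$F(\Lambda'/I)$ is connective. The case of rank zero follows from (K3).

Suppose that $V$ has rank one, and let $a\in V$ be a non-zero non-unit. Note
that (K3) applies to all finite $V/a^n$-algebras. Let $T\subset\Lambda$ be the
torsion ideal. As $\Lambda/T$ is free, $T$ is a finitely generated direct
summand, and $T\cap a^n\Lambda=0$ for large $n$. Taking $I=a^n\Lambda$, we see
that $\Lambda\to\Lambda/T$ is harmless. So we may assume that $\Lambda$ is
torsion-free.

Let $\wh\Lambda$ be the $a$-adic completion. By excision for analytic
isomorphisms \cite[V.7.5]{Kbook}, the maps $\Lambda\to\wh\Lambda$ and
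$\Lambda[1/a]\to\wh\Lambda[1/a]$ have the same fiber on $F$. The second is a map
of Artinian rings, so both are harmless. We may thus assume that $V$ is
complete. After dividing by the intersection of $\Lambda$ with the radical of
$\Lambda[1/a]$, we may also assume that $\Lambda[1/a]=\prod_jM_{n_j}(D_j)$ for
division algebras $D_j$.

By completeness, the absolute value extends to each $D_j$. Let $O_j$ be its unit
ball and let $\Lambda_1=\prod_jM_{n_j}(O_j)$. All norms on a finite-dimensional
vector space over a complete field are equivalent, so
$a^n\Lambda\subset\Lambda_1$ and $a^n\Lambda_1\subset\Lambda$ for some $n$. Put
$\Lambda_0=V+a^n\Lambda$. The inclusions $\Lambda_0\subset\Lambda$ and
$\Lambda_0\subset\Lambda_1$ are harmless by (K2) and (K3), with $I=a^n\Lambda$
and $I=a^{2n}\Lambda_1$ respectively. We conclude by Lemma~\ref{lem:division}.

In higher rank we use induction. Let $\fp$ be a non-zero prime that is not
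maximal. Every element of $V\setminus\fp$ divides every element of $\fp$. Hence
$\fp\Lambda\to\fp\Lambda_\fp$ is surjective, and its kernel $J$ is killed by
$\fp$, so that $J^2=0$. By induction $F(\Lambda/\fp\Lambda)$ is
$(-1)$-connective, and $F(\Lambda_\fp/\fp\Lambda_\fp)$ is connective by (K3).
So both maps $\Lambda\to\Lambda/J\to\Lambda_\fp$ are harmless, and the induction
hypothesis applies to $\Lambda_\fp$.
\end{proof}

\subsection{Blowing up the good moduli space}

Let $R$ be a Noetherian commutative ring and let $\Lambda$ be an $R$-algebra
that is finite as a module. For an $R$-scheme $Y$, put
\[
F_\Lambda(Y)=F\bigl(\Perf(Y)\otimes_R\Perf(\Lambda)\bigr).
\]
The functor $F(-\otimes_R\Perf(\Lambda))$ is an $R$-linear localizing invariant
that commutes with filtered colimits. It sends $n$-connective maps of connective
algebras to $n$-connective maps, for $n\ge1$. Such invariants satisfy pro-cdh
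descent \cite[Theorem A.8]{LT}, \cite[\S4]{KeST}, extending
\cite[Theorem A]{KST}. That is, let $Y'\to Y$ be a proper morphism of Noetherian
$R$-schemes that is an isomorphism outside a closed subscheme $Z\subset Y$, with
preimage $Z'$. Then there are exact sequences of pro-abelian groups
\begin{equation}\label{eqn:procdh}
\{\pi_{i+1}F_\Lambda(Z'_n)\}_n\to\pi_iF_\Lambda(Y)\to
\pi_iF_\Lambda(Y')\oplus\{\pi_iF_\Lambda(Z_n)\}_n,
\end{equation}
where $Z_n$ and $Z'_n$ are the infinitesimal thickenings.

The next proof follows the induction of \cite{KST}, which Stapleton
\cite{Stapleton} adapted to Azumaya algebras. Lemma~\ref{lem:valuation} takes
the place of flatification.

\begin{lem}\label{lem:twisted}
If $Y$ is an $R$-scheme of finite type and of dimension at most $d$, then
$F_\Lambda(Y)$ is $(-d)$-connective.
\end{lem}

\begin{proof}
We use induction on $d$, starting from the empty scheme. Consider the Zariski
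descent spectral sequence
\[
H^p(Y,\pi_qF_\Lambda)\Rightarrow\pi_{q-p}F_\Lambda(Y),\qquad 0\le p\le d.
\]
By (K1), the analogous spectral sequence shows that the fiber of
$F_\Lambda(Y)\to F_\Lambda(Y_{\rm red})$ is $(-d)$-connective. So we may assume
that $Y$ is reduced.

Let $Y'$ range over the cofiltered system of reduced schemes that are proper and
birational over $Y$. They have dimension at most $d$. Let $i<-d$. By
\eqref{eqn:procdh} and induction, each map
$\pi_iF_\Lambda(Y)\to\pi_iF_\Lambda(Y')$ is injective. It therefore suffices to
show that $\colim_{Y'}H^p(Y',\pi_qF_\Lambda)=0$ when $q-p<-d$ and $p\le d$. Here
either $(p,q)=(d,-1)$ or $q\le-2$.

By (K3), the sheaf $\pi_{-1}F_\Lambda$ vanishes at the generic points of $Y'$.
It is thus a filtered colimit of sheaves supported in dimension $<d$, and its
$H^d$ is zero.

For $q\le-2$, the colimit is the cohomology of the Riemann--Zariski space
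$\lim Y'$, with coefficients in the colimit of the pullbacks of the sheaves
$\pi_qF_\Lambda$ \cite[Tag 0A37]{SP}. The local rings $V$ of this space are
valuation rings of rank at most $d$. By continuity and (K1), the stalks of the
sheaf are the groups $\pi_qF(V\otimes_R\Lambda)$. They vanish by
Lemma~\ref{lem:valuation}.
\end{proof}

\begin{prop}\label{prop:local}
Let $\sW$ be a Noetherian linearly fundamental stack such that
$R=\Gamma(\sW,\sO)$ has dimension at most $d$. Then $F(\sW)$ is
$(-d)$-connective.
\end{prop}

\begin{proof}
By (F4), $\Perf(\sW)$ is the filtered union of the thick subcategories generated
by single vector bundles $\sE$. By (F1), the derived endomorphism ring of $\sE$
is discrete and finite over $R$. Hence
\begin{equation}\label{eqn:morita}
\Perf(\sW)\simeq\colim_\sE\Perf(\End(\sE)),
\end{equation}
and we apply Lemma~\ref{lem:twisted} with $Y=\Spec(R)$ and $\Lambda=\End(\sE)$.
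\end{proof}

\section{The vanishing theorems}\label{sec:vanishing}

\subsection{Vanishing and regularity}

\begin{thm}\label{thm:vanishing}
If $\sX\in\Stk$ and $\rdim(\sX)\le d$, then $F(\sX)$ is $(-d)$-connective.
\end{thm}

\begin{proof}
We use induction on $d$. If $d<0$, then $\sX$ has no closed point and is empty.
Let $d\ge0$, $i<-d$ and $\xi\in\pi_iF(\sX)$. Among the open substacks that have
reductive closed points and on which $\xi$ vanishes, choose a maximal one $\sU$.
Suppose that its complement $\sZ$ is not empty. By
Corollary~\ref{cor:perfect} and localization, $\xi$ lifts to a class
$\zeta\in\pi_iF(\sX\on\sZ)$. We also write ``on $\sZ$'' for supports on the
preimage of $\sZ$.

Let $f:\sW\to\sX$ be a chart as in Proposition~\ref{prop:square}, with ring $R$
and prime $\fp$. By \eqref{eqn:dim} and Lemma~\ref{lem:etale}, we have
$\dim(R_\fp)\le\rdim(\sW)\le d$. So $\pi_iF(\sW_\fp)=0$ by
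Proposition~\ref{prop:local}.

The stack $\sV=\sW_\fp\times_\sX\sU$ belongs to $\Stk$. In type (a), all its
points are reductive by Lemma~\ref{lem:etale} and (F3). In type (b), it is
affine over $\sU$, and Lemma~\ref{lem:affine} applies. Every chain of reductive
points of $\sV$ can be extended by the point $w_\fp\notin\sV$, so
$\rdim(\sV)\le d-1$. By induction, $\pi_{i+1}F(\sV)=0$. The exact sequence
\[
\pi_{i+1}F(\sV)\to\pi_iF(\sW_\fp\on\sZ)\to\pi_iF(\sW_\fp)
\]
shows that its middle term is zero.

By continuity, after replacing $\sW$ by some $\sW[1/g]$ with $g\notin\fp$, the
class $\zeta$ vanishes in $\pi_iF(\sW\on\sZ)$. Let $\sU'=\sU\cup f(\sW)$.
Excision gives $F(\sU'\on\sZ)\simeq F(\sW\on\sZ)$, so $\xi$ vanishes on $\sU'$.
By Proposition~\ref{prop:square}, this contradicts the maximality of $\sU$.
Hence $\sU=\sX$ and $\xi=0$.
\end{proof}

\begin{thm}\label{thm:gms}
Let $\sX$ be a Noetherian stack and let $\sX\to X$ be a good moduli space, of
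finite type and with affine diagonal. If $\dim(X)\le d$, then $\sX$ is perfect
and $F(\sX)$ is $(-d)$-connective.
\end{thm}

\begin{proof}
The space $X$ is Noetherian. By \cite[Theorem 6.1]{AHR}, it has a Nisnevich
cover over which $\sX$ becomes linearly fundamental. Such a cover decomposes
into Nisnevich squares \cite[Proposition 2.9]{HK}. By Lemma~\ref{lem:glue},
$\sX\times_XY$ is thus strongly perfect for every \'etale $Y\to X$ of finite
type. So $Y\mapsto F(\sX\times_XY)$ satisfies Nisnevich descent.

Its stalk at $y\in Y$ is the value of $F$ on the linearly fundamental stack
$\sX\times_X\Spec(\sO^h_{Y,y})$. By Proposition~\ref{prop:local}, this stalk is
$(-d+\dim\overline{\{y\}})$-connective. By \cite[Lemma 7.13]{HK}, a Nisnevich
sheaf of spectra with such stalks has $(-d)$-connective global sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
Only (3) remains. By (2), the cofibers of $K(\sX)\to K(\sX\times\Delta^n)$ form
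a simplicial spectrum with $(1-d)$-connective terms, and the term for $n=0$ is
zero. Its realization, the cofiber of $K(\sX)\to KH(\sX)$, is therefore
$(2-d)$-connective.
\end{proof}

\subsection{Examples}

From now on we work over $\CC$.

\begin{ex}\label{ex:nilcone}
Let $N\subset\mathfrak{sl}_3$ be the nilpotent cone and let $\sX=[N/\SL_3]$.
There are three orbits, totally ordered by specialization, and only the origin
is reductive. So $\sX$ is of type (b), $\rdim(\sX)=0$ and $\Krdim(\sX)=2$. The
Springer resolution is a projective birational morphism $[\fn/B]\to\sX$, where
$B$ is a Borel subgroup and $\fn$ is the nilradical of its Lie algebra. A
$B$-stable flag in $\fn$ gives $\Krdim[\fn/B]=3$. By flatification (see the
proof of \cite[Corollary 2.4]{HK}), some iterated blow-up of $\sX$ maps properly
onto $[\fn/B]$. It has Krull dimension at least $3$, so $\bldim(\sX)\ge3$.
\end{ex}

\begin{ex}\label{ex:mirabolic}
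Let $\sV_n=[\A^n/\SL_n]$. For $n\ge2$ it has two points, and the open one is
$\sU_n=\sB(\GG_a^{n-1}\rtimes\SL_{n-1})$. A finite-dimensional representation of
this group is the same as a coherent sheaf on $\sV_{n-1}$ supported at the
origin. Passing to bounded derived categories, we get
$\Perf(\sU_n)\simeq\Perf(\sV_{n-1}\on0)$. This is the familiar recursion for
mirabolic groups.

Write $\sY[\epsilon]=\sY\times\Spec(\CC[\epsilon]/\epsilon^2)$, and let $E(\sY)$
be the fiber of the split surjection $K(\sY[\epsilon])\to K(\sY)$. Put
$E_n=E(\sV_n\on0)$. For $n\ge2$ we have fiber sequences
$E_n\to E(\sV_n)\to E_{n-1}$. The spectra $E(\sV_n)$ are $1$-connective, by
\eqref{eqn:morita} and the corresponding fact for rings. Since
$\pi_1E(\Spec B)=B$, we have $\pi_0E_1=\CC[t^{\pm1}]/\CC[t]$. By induction,
$\pi_{1-n}E_n\neq0$ for all $n\ge1$. This has two consequences for $n\ge2$.
\begin{enumerate}
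\item The stack $\sU_n[\epsilon]$ has affine diagonal and a single point, and
its $K_{2-n}$ is non-zero.
\item Let $\sX$ be the union of two copies of $\sV_n[\epsilon]$ along
$\sU_n[\epsilon]$. It has quasi-affine diagonal, reductive closed points and
Krull dimension one. By Lemma~\ref{lem:glue} and Mayer--Vietoris, $E_n$ is a
direct summand of $K(\sX)$. So $K_{1-n}(\sX)\ne0$.
\end{enumerate}
\end{ex}

\section{A counterexample in homotopy $K$-theory}\label{sec:counter}

We construct the stack of Theorem~\ref{thm:main-2} as the quotient of a surface
by a smooth groupoid with two orbits.

\subsection{A cusp singularity}

Let $P=\CC[x_1,x_2,x_3]$ and $\fm=(x_1,x_2,x_3)$, and put
\[
f=x_1x_2x_3+x_1^5+x_2^5+x_3^5,\qquad A=P/f,\qquad S=\Spec(A).
\]
At a singular point of $S$ we have $x_1x_2x_3=-5x_i^5$ for each $i$, and then
$f=0$ forces $x=0$. So $S$ is a normal surface with one singular point. Let
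$\wh A$ be the $\fm$-adic completion of $A$ and let $\wh S=\Spec(\wh A)$. For a
space $Y$ over $S$, we write $Y^\circ$ for the preimage of $S\setminus\{0\}$.

Let $\overline S$ be the strict transform of $S$ in the blow-up
$\mathrm{Bl}_0\A^3$. In the chart $x_2=x_1y$, $x_3=x_1z$, its equation is
$yz+x_1^2(1+y^5+z^5)=0$. Thus $\overline S$ meets the exceptional plane $\PP^2$
in the triangle formed by the coordinate lines $\ell_1,\ell_2,\ell_3$. Its only
singularities are ordinary double points at the three vertices. Blowing them up,
we get a resolution $\widetilde S\to S$ whose exceptional locus $E$ is a cycle
of six smooth rational curves.

The Jacobian determinant $\{g,h\}=\partial(f,g,h)/\partial(x_1,x_2,x_3)$ is a
Poisson bracket on $P$ for which $f$ is central. Since $f\in\fm^3$, we have
\begin{equation}\label{eqn:bracket}
\{\fm^i,\fm^j\}\subset\fm^{i+j}.
\end{equation}
The free $A$-module $\fa=\Omega^1_P\otimes_PA$ is a Lie algebroid, with
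$[dg,dh]=d\{g,h\}$ and anchor $dg\mapsto\{g,-\}$. The anchor is the cross
product with the gradient of $f$. So on $S^\circ$ there is an exact sequence
\begin{equation}\label{eqn:anchor}
0\to\sO\cdot df\to\fa\to\Theta\to0,
\end{equation}
where $\Theta$ is the tangent sheaf, and $df$ is central. An {\sl $\fa$-module}
is a module with operators $\nabla_\alpha$, for $\alpha\in\fa$, that are
$A$-linear in $\alpha$, respect brackets, and satisfy the Leibniz rule along the
anchor. We extend derivations to $\wh A$ by continuity.

\begin{lem}\label{lem:torsor}
There is an extension of $\fa$-modules $0\to\sO\to\sE\to\sO\to0$ on
$\wh S^\circ$ such that $\nabla_{df}$ is the composite $\nu:\sE\to\sO\to\sE$.
\end{lem}

\begin{proof}
Let $\Omega^\bullet$ be the de Rham complex of $\widetilde S$, extended to
$Y=\widetilde S\times_S\wh S$. On $Y^\circ=\wh S^\circ$, let
$\sC^\bullet=\bigwedge^\bullet\fa^\vee$ be the Chevalley--Eilenberg complex.
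Since $df$ is central, contraction with $df$ anticommutes with the differential.
So \eqref{eqn:anchor} gives an exact sequence of complexes
$0\to\Omega^\bullet\to\sC^\bullet\to\Omega^\bullet[-1]\to0$, and hence an exact
sequence
\[
\HH^1(\wh S^\circ,\sC^\bullet)\to\HH^0(\wh S^\circ,\Omega^\bullet)
\xrightarrow{\ \delta\ }\HH^2(\wh S^\circ,\Omega^\bullet).
\]

We claim that $\delta(1)=0$. The involution $\sigma:x\mapsto-x$ preserves the
Poisson bracket and sends $f$ to $-f$. Hence $\sigma\delta(1)=-\delta(1)$, and it
suffices to show that $\sigma$ acts trivially on the middle term of the exact
sequence
\[
\HH^2(Y,\Omega^\bullet)\to\HH^2(\wh S^\circ,\Omega^\bullet)\to
\HH^3_E(Y,\Omega^\bullet).
\]
By the theorem on formal functions, the first term is the de Rham cohomology of
the completion of $\widetilde S$ along $E$. This is the singular cohomology
$H^2(E,\CC)$ \cite[Theorem IV.1.1]{Hartshorne}. Local cohomology is unchanged by
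completion, so the last term is
$\HH^3_E(\widetilde S,\Omega^\bullet)\cong H_1(E,\CC)$. Now $\sigma$ is the
identity on $\PP^2$, so it preserves each component and each node of $E$. It
therefore acts trivially on both outer terms. Having finite order, it acts
trivially on the middle term.

We can thus lift $1$ to a \v Cech cocycle for an affine open cover of
$\wh S^\circ$. It consists of a cocycle of functions $c_{ij}$ and closed
sections $\theta_i$ of $\fa^\vee$, with $\theta_j-\theta_i=dc_{ij}$ and
$\theta_i(df)=1$. Let $\sE$ have local bases $(e,e_i)$ with $e_j=e_i+c_{ij}e$,
and put $\nabla_\alpha e=0$ and $\nabla_\alpha e_i=\theta_i(\alpha)e$.
\end{proof}

The splittings of $\sE$ form a $\GG_a$-torsor on $\wh S^\circ$. Since
$H^1(S^\circ,\sO)=H^2_\fm(A)=H^1(\wh S^\circ,\sO)$, we can identify it with the
pullback of a $\GG_a$-torsor $T$ on $S^\circ$. The Atiyah algebroid $\At(T)$ is
an extension of $\Theta$ by $\sO$. The action on $\sE$ defines a map
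$\fa\to\At(T)$ on $\wh S^\circ$ that commutes with the anchors and sends $df$ to
a generator of $\sO$. By \eqref{eqn:anchor},
\begin{equation}\label{eqn:atiyah}
\fa\to\At(T)\ \text{ is an isomorphism on }\wh S^\circ.
\end{equation}
Let $Q=S^\circ\times_{\sB\GG_a}S^\circ$ be the groupoid of isomorphisms between
the fibers of $T$. It is smooth, and $[S^\circ/Q]=\sB\GG_a$. We shall extend $Q$
over the singular point.

\subsection{A formal groupoid}

Let $B$ be a commutative $\CC$-algebra. By \eqref{eqn:bracket}, $\fm B[[x]]$ is
a pro-nilpotent Lie algebra. Let $G(B)$ be the corresponding group, so that $G$
is a pro-unipotent group scheme. An element $\exp(h)$ acts on $B[[x]]$ by the
Poisson automorphism $\exp\{h,-\}$. This action fixes $f$ and preserves $\fm$.

For a triple $a$ of nilpotent elements of $B$, let $I_a\subset B[[x]]$ be the
kernel of evaluation at $a$. The group $G(B)$ acts on such triples by
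$I_{ga}=g(I_a)$. Put
\[
\fn_a=\{h\in\fm B[[x]]:dh(a)=0\}=\fm B[[x]]\cap(B+I_a^2).
\]
This is a Lie subalgebra. It contains a power of $\fm$ and is complementary to
the module of linear forms. The subgroup $N_a=\exp(\fn_a)$ fixes $a$, and
$gN_ag^{-1}=N_{ga}$. We therefore obtain a groupoid $\fR(B)$ whose objects are
the nilpotent triples $a$ with $f(a)=0$, and whose arrows are the cosets
$gN_a:a\to ga$.

Every coset $gN_a$ contains a unique element $\exp(u_1x_1+u_2x_2+u_3x_3)$ with
$u\in B^3$. To see this, work modulo a power $\fm^n\subset\fn_a$. Multiplication
$\A^3_B\times N_a\to G_B$ becomes a morphism between affine spaces over $B$.
Modulo the nilpotent ideal generated by the coordinates of $a$, it is an
isomorphism, because $N_0=\exp(\fm^2)$ is normal with quotient $\GG_a^3$. Hence
it is an isomorphism.

So $\fR$ is a formal groupoid $s,t:\Spf(C)\rightrightarrows\Spf(\wh A)$, where
$C$ is the $\fm$-adic completion of $A[u_1,u_2,u_3]$ and $s$ is the projection.
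The ideals of $C$ generated by $s^*\fm$ and $t^*\fm$ agree, since $G$ preserves
$\fm$. The fiber of $\fR$ over the origin is the group $\GG_a^3$.

\begin{lem}\label{lem:integrate}
Let $M$ be a finite $\wh A$-module with an $\fa$-module structure. Assume that
the operators $\nabla_{dh}$, for $h\in\fm$, are nilpotent on $M/\fm M$. Then
they integrate to an isomorphism $s^*M\cong t^*M$ of $C$-modules that satisfies
the cocycle condition. It is natural in $M$ and compatible with tensor products.
\end{lem}

\begin{proof}
By \eqref{eqn:bracket} and the Leibniz rule, $h\mapsto\nabla_{dh}$ is an action
of the Lie algebra $\fm/\fm^{n+1}$ on $M/\fm^nM$ by nilpotent operators. These
actions exponentiate to a semilinear action of $G(B)$ on
$M_B=\lim_n(M/\fm^nM)\otimes B$. If $h\in\fn_a$, then
$\nabla_{dh}=\sum_i(\partial h/\partial x_i)\nabla_{dx_i}$ maps $M_B$ into
$I_aM_B$. So the isomorphism $g:M_B/I_aM_B\to M_B/I_{ga}M_B$ depends only on
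$gN_a$. We take $B=C/\fm^nC$ with the universal arrow and pass to the limit.
\end{proof}

The lemma applies to $M=\Gamma(\wh S^\circ,\sE)$. Indeed, $M$ is an extension of
an ideal $I\subset\wh A$ by $\wh A$, and the action on $I/\fm I$ is nilpotent by
\eqref{eqn:bracket} and the Artin--Rees lemma. Put $\wh R=\Spec(C)$. On
$\wh R^\circ$ we obtain an isomorphism of extensions $s^*\sE\cong t^*\sE$. In
other words, we obtain a morphism
\[
\phi:\wh R^\circ\to Q
\]
over $S\times S$, and it is compatible with composition.

\subsection{Algebraization}

We use three known results.
\begin{enumerate}
\item[(A1)] Let $D$ be a Noetherian ring, $J$ an ideal, and $C$ a $J$-adically
complete $D$-algebra with $C/JC$ of finite type. If the cohomology of the
completed naive cotangent complex of $C$ over $D$ is killed by a power of $J$,
then $C$ is the completion of a $D$-algebra of finite type that is \'etale
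outside $V(J)$ \cite[Tag 0AKG]{SP}. This is the local form of Artin's theorem on
dilatations \cite{Artin}, \cite[Tag 0ARB]{SP}.
\item[(A2)] The pushout of an open immersion and an \'etale morphism of algebraic
spaces of finite type over $\CC$ exists, is of finite type, and forms a
Nisnevich square \cite[Theorem C]{Rydh}.
\item[(A3)] Let $Y$ be an algebraic space of finite type over $S$, and let
$Y'\to Y$ be a flat morphism that is an isomorphism over $V(\fm^j)$ for all $j$.
Then $Y$ is the pushout of $Y'\leftarrow Y'^\circ\to Y^\circ$, and quasi-coherent
sheaves glue along this square \cite[Theorems A and B]{HR3}.
\end{enumerate}

\begin{prop}\label{prop:groupoid}
There is a smooth groupoid $R\rightrightarrows S$, with $R$ a separated algebraic
space of finite type, whose restriction to $S^\circ$ is $Q$ and whose completion
along $V(\fm)$ is $\fR$. The two are attached by $\phi$.
\end{prop}

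\begin{proof}
\emph{Step 1: the differential of $\phi$.} We view everything over $S$ through
$s$. Left multiplication by $\exp(\epsilon x_i)$, with $\epsilon^2=0$, defines a
continuous $A$-derivation $\partial_i$ of $C$. Modulo $\fm$ it is
$\partial/\partial u_i$, so the $\partial_i$ form a basis of the continuous
$A$-derivations. Right translation identifies the relative tangent bundle of $Q$
with $t^*\At(T)$. Since $\phi$ respects composition, its differential sends
$\partial_i$ to the pullback by $t$ of the image of $dx_i$ in $\At(T)$, up to
sign. By \eqref{eqn:atiyah}, the map
\begin{equation}\label{eqn:dphi}
\phi^*\Omega^1_{Q/S}\to\textstyle\bigoplus_i\sO\cdot du_i
\end{equation}
is an isomorphism on $\wh R^\circ$.

\emph{Step 2: the space $R$.} The scheme $Q$ is a $\GG_a$-torsor over
$S^\circ\times S^\circ$, hence quasi-affine. Write $Q=\Spec(D)\setminus V(J)$,
where $D$ is an $A\otimes A$-algebra of finite type. As $C$ is flat over $A$, we
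have $\Gamma(\wh R^\circ,\sO)=C$. So $\phi$ comes from a map $D\to C$, and
$V(JC)=V(\fm C)$. Consider the transitivity triangle of completed cotangent
complexes
\[
C\otimes^L_DL_{D/A}\to\textstyle\bigoplus_iC\cdot du_i\to\wh L_{C/D}.
\]
Outside $V(JC)$, its first map is \eqref{eqn:dphi}. So the cohomology modules of
$\wh L_{C/D}$ are finite and supported on $V(JC)$. By (A1), $C$ is the completion
of an affine $D$-scheme $R'$ of finite type such that
$R'^\circ=R'\setminus V(J)$ is \'etale over $Q$. Using (A2), let $R$ be the
pushout of $R'\leftarrow R'^\circ\to Q$. It is an algebraic space over
$S\times S$ with $R^\circ=Q$. The morphism $\wh R\to R$ is flat, restricts to
$\phi$, and is an isomorphism over every $V(\fm^j)$. The maps $s,t:R\to S$ are
smooth, because this holds for $Q$ and for $\fR$ modulo every power of $\fm$.

\emph{Step 3: the groupoid structure.} Let $R_n$ be the $n$-fold fiber product
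$R\times_{t,S,s}\dots\times_{t,S,s}R$, with $R_0=S$. Let $\wh R_n$ be the
spectrum of the ring of functions on $n$-tuples of composable arrows of $\fR$.
This ring is the completion of the coordinate ring of the analogous fiber power
of $R'$. So (A3) applies to $\wh R_n\to R_n$. The unit, inverse and composition
of $\fR$ agree through $\phi$ with those of $Q$. They therefore glue to morphisms
from $R_0$, $R_1$ and $R_2$ to $R$. The groupoid axioms follow from the
uniqueness in the pushout property.

\emph{Step 4: separatedness.} By the valuative criterion, we must show that an
arrow $\gamma$ over a complete discrete valuation ring $B$ is an identity if it
is one generically. This is clear if $\gamma$ factors through $Q$ or through
$\GG_a^3$. Otherwise $\gamma$ factors through $\wh R$. It then has the form
$\exp(h)N_a$, with $a\ne0$ topologically nilpotent and $h$ linear. Since
$\exp(h)$ preserves $I_a$, so does its logarithm $\{h,-\}$. By
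\eqref{eqn:anchor}, $dh(a)=\lambda\,df(a)$ for some $\lambda$ in the fraction
field. Then $\gamma$ acts on the fiber of $\sE$ at $a$ by $1+\lambda\nu$. Hence
$\lambda=0$ and $h=0$.
\end{proof}

Let $\sX=[S/R]$. It is a normal stack of finite type with separated diagonal. It
has an open point $\sX^\circ=\sB\GG_a$ and a closed point
$i:\sZ=\sB\GG_a^3\to\sX$.

\subsection{The negative $K$-theory of $\sX$}

Let $J\subset P$ be an ideal with $\fm^{n+1}\subset J\subset\fm^n$ for some $n$.
By \eqref{eqn:bracket}, the bracket makes $J/fJ$ an $\fa$-module whose completion
satisfies the hypothesis of Lemma~\ref{lem:integrate}. The map $J/fJ\to A$ is a
map of $\fa$-modules and an isomorphism on $S^\circ$. By (A3), the action of
$\fR$ on $J/fJ$ glues with the trivial action of $Q$ on $\sO$. Hence $J/fJ$
descends to a coherent sheaf on $\sX$, compatibly with inclusions and products of
such ideals.

\begin{lem}\label{lem:X-perfect}
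The stacks $\sX^d$ are perfect.
\end{lem}

\begin{proof}
Their structure sheaves are compact by \cite[Theorem 2.1]{HR1}. By
\cite[Theorem A]{HR1}, $D_\qc(\sB\GG_a^n)$ is generated by $\sO$.

Let $\sP$ be the cone of $\fm/f\fm\to\sO_\sX$. Its pullback to $S$ is
$\CC\otimes^L_PA$, so it is perfect. Its cohomology is $\kappa=i_*\sO$ in degrees
$0$ and $-1$, which gives a triangle $\sP\to\kappa\to\kappa[2]$. The homotopy
colimit of $\kappa\to\kappa[2]\to\kappa[4]\to\cdots$ is zero. So the localizing
subcategory generated by $\sP$ contains $\kappa$, and hence $i_*D_\qc(\sZ)$.

Every $N$ supported on $\sZ$ satisfies $N\simeq N\otimes R\Gamma_\sZ\sO$. The
complex $R\Gamma_\sZ\sO$ is a shifted sheaf with an exhaustive increasing
filtration whose graded pieces are pushed forward from $\sZ$. By the projection
formula, $N$ lies in the localizing subcategory generated by $\sP$. It follows
that $\sP$ and $\sO_\sX$ generate $D_\qc(\sX)$. This category is then
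dualizable, so $D_\qc(\sX^d)$ is its $d$-th tensor power and is compactly
generated.
\end{proof}

Let $q:\sX'=\Proj\bigl(\bigoplus_n\fm^n/f\fm^n\bigr)\to\sX$. Its base change to
$S$ is the total transform
\[
q:S'=\mathrm{Bl}_0\A^3\times_{\A^3}S\to S,
\]
whose irreducible components are $\overline S$ and $\PP^2$. This fiber product is
Tor-independent. So $q$ is projective of finite Tor-dimension, $Rq_*$ preserves
perfect complexes, and $Rq_*\sO=\sO$.

The ideal sheaf $\sI_j$ of $\ell_j$ in $\mathrm{Bl}_0\A^3$ corresponds to the
graded module $\bigoplus_{n\ge1}(x_j\fm^{n-1}+\fm^{n+1})$. Hence the map
$\sI_j/f\sI_j\to\sO_{S'}$ descends to $\sX'$. Its cone is the derived restriction
of $\sO_{\ell_j}$ to $S'$, a perfect complex with support $\ell_j$. So
$O_j=S'\setminus\ell_j$ descends to an open substack $\sU_j\subset\sX'$. The
$\sU_j$ cover $\sX'$, since the three lines have no common point. The stack
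$\sX'$ is perfect and $K$-theory satisfies Mayer--Vietoris for this cover, by
\cite[Proposition 3.8 and Corollary 4.6]{HK}. Writing multiple indices for
intersections, we get an iterated boundary map
\[
\partial:K_0(\sU_{123})\to K_{-2}(\sX').
\]
The scheme $O_{123}$ has two connected components, one of which is $S^\circ$. So
$\sX^\circ$ is open and closed in $\sU_{123}$, and we can define
\[
\xi=q_*\partial[\sO_{\sX^\circ}]\in K_{-2}(\sX).
\]

We detect $\xi$ in cdh cohomology. On schemes of finite type over $\CC$, $KH$ is
the cdh sheafification of connective $K$-theory \cite{Haes},
\cite[Theorem 6.3]{KST}. The rank therefore induces multiplicative maps
$KH_{-n}(Y)\to H^n_{\rm cdh}(Y,\Z)$ that commute with Mayer--Vietoris boundaries.

\begin{lem}\label{lem:detect}
The group $H^n_{\rm cdh}(S',\Z)$ is $\Z$ for $n=0,2$ and zero otherwise. The
image of $\xi$ under $K_{-2}(\sX)\to KH_{-2}(S')\to H^2_{\rm cdh}(S',\Z)$ is a
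generator.
\end{lem}

\begin{proof}
Call a scheme acyclic if its cdh cohomology with coefficients in $\Z$ is that of
a point. Smooth connected varieties are acyclic. So are the non-empty open
subsets of $\overline S$, by descent along $\widetilde S\to\overline S$. The two
irreducible components of $O_j$ meet in a pair of crossing affine lines, and
those of $O_{jk}$ meet in a copy of $\GG_m$. Hence $O_j$ and $O_{jk}$ are
acyclic, while $O_{123}$ is a disjoint union of two acyclic schemes. The
cohomology of $S'$ is thus computed by the \v Cech complex $\Z^3\to\Z^3\to\Z^2$,
in which the image of the last map is the diagonal. This proves the first claim.
It also shows that the pullback $\gamma\in KH_{-2}(S')$ of
$\partial[\sO_{\sX^\circ}]$ maps to a generator.

By flat base change, the image of $\xi$ in $KH_{-2}(S')$ is $q^*q_*\gamma$. The
reduced fiber of $S'\to S$ over the origin is $\PP^2$, which has no negative
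$KH$-groups. So $q^*:KH_{-2}(S)\to KH_{-2}(S')$ is bijective by cdh descent. We
have $q_*q^*=1$ by the projection formula, hence $q^*q_*\gamma=\gamma$.
\end{proof}

\begin{thm}\label{thm:counter}
For $d\ge1$, we have $\Krdim(\sX^d)=d$ and $\bldim(\sX^d)=2d$. There is a
homomorphism $KH_{-2d}(\sX^d)\to\Z$ whose restriction to $K_{-2d}(\sX^d)$ is
surjective. In particular, $K_{-2d}(\sX^d,\Z/n)\neq0$ for all $n\ge2$.
\end{thm}

\begin{proof}
The space $|\sX^d|$ is the $d$-th power of $|\sX|$, so its dimension is $d$. The
cover $S^d\to\sX^d$ gives $\bldim(\sX^d)\le\covdim(\sX^d)\le2d$. The blow-up of
$\sX$ along $\sZ$ has Krull dimension $2$, because the chain
$\overline S\supset\ell_1\supset\ell_1\cap\ell_2$ descends to it. Its $d$-th
power is an iterated blow-up of $\sX^d$ of Krull dimension $2d$. Hence
$\bldim(\sX^d)=2d$.

The K\"unneth formula holds for cdh cohomology with coefficients in $\Z$: it is
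trivial for smooth varieties, and follows in general by resolution of
singularities and descent in each variable. By Lemma~\ref{lem:detect},
$H^{2d}_{\rm cdh}(S'^d,\Z)\cong\Z$, and the $d$-th external power of $\xi$ maps
to a generator under
\[
K_{-2d}(\sX^d)\to KH_{-2d}(\sX^d)\to KH_{-2d}(S'^d)\to H^{2d}_{\rm cdh}(S'^d,\Z).
\]
The last claim holds because $K_{-2d}(\sX^d)/n$ injects into
$K_{-2d}(\sX^d,\Z/n)$.
\end{proof}

Together with Proposition~\ref{prop:groupoid} and Lemma~\ref{lem:X-perfect}, this
proves Theorem~\ref{thm:main-2}.

\begin{rem}
Two questions about stacks with affine stabilizers in characteristic zero are not
settled here. Our construction does not present $\sX$ as a quotient stack, and we
do not know whether $KH$ vanishes below $-\Krdim$ for all stacks with the
resolution property. Nor do we know whether some function of the Krull dimension
$d$ bounds the negative $KH$-groups in general. By Theorem~\ref{thm:counter}, such
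a function is at least $2d$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Alper} J. Alper, {\sl Good moduli spaces for Artin stacks}, Ann. Inst.
Fourier (Grenoble), {\bf 63}, (2013), 2349--2402.

\bibitem{AHHR} J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh, {\sl Artin
algebraization for pairs with applications to the local structure of stacks and
Ferrand pushouts}, Forum Math. Sigma, {\bf 12}, (2024), arXiv:2205.08623.

\bibitem{AHR} J. Alper, J. Hall, D. Rydh, {\sl The \'etale local structure of
algebraic stacks}, arXiv:1912.06162, version of 2025.

\bibitem{Artin} M. Artin, {\sl Algebraization of formal moduli II. Existence of
modifications}, Ann. Math., {\bf 91}, (1970), 88--135.

\bibitem{BKRS} T. Bachmann, A. Khan, C. Ravi, V. Sosnilo, {\sl Categorical Milnor
squares and K-theory of algebraic stacks}, Selecta Math., {\bf 28}, (2022),
arXiv:2011.04355.

\bibitem{BGT} A. Blumberg, D. Gepner, G. Tabuada, {\sl A universal
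characterization of higher algebraic $K$-theory}, Geom. Topol., {\bf 17}, (2013),
733--838.

\bibitem{Haes} C. Haesemeyer, {\sl Descent properties of homotopy $K$-theory},
Duke Math. J., {\bf 125}, (2004), 589--620.

\bibitem{HR1} J. Hall, D. Rydh, {\sl Algebraic groups and compact generation of
their derived categories of representations}, Indiana Univ. Math. J., {\bf 64},
(2015), 1903--1923.

\bibitem{HR2} J. Hall, D. Rydh, {\sl Perfect complexes on algebraic stacks},
Compos. Math., {\bf 153}, (2017), 2318--2367.

\bibitem{HR3} J. Hall, D. Rydh, {\sl Mayer--Vietoris squares in algebraic
geometry}, J. Lond. Math. Soc., {\bf 107}, (2023), arXiv:1606.08517.

\bibitem{Hartshorne} R. Hartshorne, {\sl On the De Rham cohomology of algebraic
varieties}, Publ. Math. I.H.\'E.S., {\bf 45}, (1975), 5--99.

\bibitem{HK} M. Hoyois, A. Krishna, {\sl Vanishing theorems for the negative
$K$-theory of stacks}, Ann. $K$-Theory, {\bf 4}, (2019), 439--472. Numbering as in
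arXiv:1705.02295.

\bibitem{KM} S. Kelly, M. Morrow, {\sl $K$-theory of valuation rings}, Compos.
Math., {\bf 157}, (2021), 1121--1142.

\bibitem{KeST} S. Kelly, S. Saito, G. Tamme, {\sl On pro-cdh descent on derived
schemes}, arXiv:2407.04378.

\bibitem{KS} M. Kerz, F. Strunk, {\sl On the vanishing of negative homotopy
$K$-theory}, J. Pure Appl. Algebra, {\bf 221}, (2017), 1641--1644.

\bibitem{KST} M. Kerz, F. Strunk, G. Tamme, {\sl Algebraic $K$-theory and descent
for blow-ups}, Invent. Math., {\bf 211}, (2018), 523--577.

\bibitem{KR} A. Khan, C. Ravi, {\sl Generalized cohomology theories for algebraic
stacks}, Adv. Math., {\bf 458}, (2024).

\bibitem{LT} M. Land, G. Tamme, {\sl On the $K$-theory of pullbacks}, Ann. Math.,
{\bf 190}, (2019), 877--930.

\bibitem{Neeman} A. Neeman, {\sl The Grothendieck duality theorem via Bousfield's
techniques and Brown representability}, J. Amer. Math. Soc., {\bf 9}, (1996),
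205--236.

\bibitem{Rydh} D. Rydh, {\sl \'Etale d\'evissage, descent and pushouts of stacks},
J. Algebra, {\bf 331}, (2011), 194--223.

\bibitem{Slodowy} P. Slodowy, {\sl Simple singularities and simple algebraic
groups}, Lecture Notes in Mathematics, vol. 815, Springer, 1980.

\bibitem{SP} The Stacks Project authors, {\sl The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{Stapleton} J. Stapleton, {\sl Weibel's conjecture for twisted
$K$-theory}, Ann. $K$-Theory, {\bf 5}, (2020), arXiv:2002.00266.

\bibitem{W80} C. Weibel, {\sl $K$-theory and analytic isomorphisms}, Invent.
Math., {\bf 61}, (1980), 177--197.

\bibitem{W01} C. Weibel, {\sl The negative $K$-theory of normal surfaces}, Duke
Math. J., {\bf 108}, (2001), 1--35.

\bibitem{Kbook} C. Weibel, {\sl The $K$-book}, Graduate Studies in Mathematics,
vol. 145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
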